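\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Proof}{\medskip\noindent{\it Proof --- \ }}
\newcommand{\fin}{\hfill\rule{2mm}{2mm}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\bs}{\boldsymbol}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}_{+}}
\newcommand{\op}{\mathsf{O}}
\newcommand{\Fm}{\mathsf{F}}
\newcommand{\vac}{f_{\mathrm{vac}}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
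\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf On the truncated multipoint functions of the Sinh-Gordon quantum field theory: a short proof}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{6mm}
\centerline{\bf Abstract}
\vspace{3mm}

\noindent
We give a short proof of the formula of Kozlowski and Simon for the truncated $k$-point functions of the 1+1 dimensional Sinh-Gordon model at mutually space-like points. The fields are made to act, one at a time, on a space of smooth wave functions which they preserve. The formula then follows from an induction on $k$ and one shift of contour.

\tableofcontents

\section{Introduction}

The bootstrap program builds an integrable quantum field theory in 1+1 dimensions out of its $S$-matrix. For the Sinh-Gordon model, the $S$-matrix goes back to Vergeles and Gryanik \cite{VG}. The local fields are described by their form factors, which solve functional equations due to Karowski and Weisz \cite{KW} and to Kirillov and Smirnov, see \cite{Sm}. Explicit solutions were found in \cite{FMS,BL,BK}. They express the two-point functions as series of multiple integrals, whose convergence at space-like separation was proved by Kozlowski \cite{Ko}.

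A new difficulty appears with three or more fields. The kernel of a field between two multi-particle states is a distribution, made of Dirac masses and of boundary values of form factors at their poles, and such kernels have to be composed. The lowest terms of some three- and four-point functions were computed in \cite{BKT}, among other works. The general case was settled by Kozlowski and Simon \cite{KS}. They fix the numbers $\bs r=(r_1,\dots,r_{k-1})$ of particles between consecutive fields. Their main result \cite[Theorem 4.9]{KS} states that this $\bs r$-truncated $k$-point function is smooth at ordered, mutually space-like points, and gives it as an explicit finite sum of contour integrals. Assuming that the sum over $\bs r$ converges, they went on to verify the Wightman axioms \cite{KS2}.

The proof in \cite{KS}, the only one we know of, starts by multiplying all $k$ kernels. The Dirac masses are resolved by nested partitions and permutations of all the intermediate rapidities. The poles are then separated through a generalised Cauchy determinant identity and sorted into chains, along which one integrates by parts.

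The purpose of this note is to prove the same theorem without any of these steps. We let each field act on a wave function before bringing in the next one, and this has two effects. First, once the wave function is extended to all orderings of the rapidities, the Dirac masses merely say which particles pass the field untouched. Adding a field then splits each group of particles in two, and the formula reproduces itself. Second, the poles of a single field are all avoided by moving its incoming rapidities in one direction. Their boundary value is therefore a question about one real parameter, which Taylor's formula answers. From \cite{KS} we take the definitions, but none of the lemmas.

Several ingredients are borrowed. Lemma \ref{lem:action} is a wave function version of the crossing formula, see \cite{Sm,BKT} and \cite[Lemma 2.4]{KS}. It corresponds to the expansion in normal ordered Zamolodchikov operators studied by Bostelmann and Cadamuro \cite{BC}, on the $S$-symmetric Fock space used by Lechner \cite{Le}. The induction is a form of Wick's theorem, and its counting step is the integral--sum lemma of Fock space calculus, see \textit{e.g.} \cite{LP}. The Taylor argument is the classical construction of distributional boundary values \cite[Section 3.1]{Ho}. The final shift of contour, and the integration by parts in time that allows it, follow the idea of \cite[Lemma 4.4, Proposition 4.8]{KS}. We prove each of these in the form needed.

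The text is laid out in the following way. Section \ref{sec:setting} recalls the setting and bounds the form factors. Section \ref{sec:smeared} deals with arbitrary Schwartz test functions: Subsection \ref{sub:action} computes the action of one field, Subsection \ref{sub:limit} removes the regulator, and Subsection \ref{sub:product} carries out the induction. Section \ref{sec:main} establishes the main theorem. Appendix \ref{app} records two known formulae for the two-particle form factor.

\section{The bootstrap description of the fields}\label{sec:setting}

\subsection{The wave functions}

The $S$-matrix of the model is
\begin{equation}
S(\beta)=\frac{\sinh\beta-\ii\sin 2\pi\fb}{\sinh\beta+\ii\sin 2\pi\fb}\,,\qquad 0<\fb<\tfrac12\,.
\end{equation}
It obeys unitarity, $S(\beta)S(-\beta)=1$, and crossing, $S(\ii\pi-\beta)=S(\beta)$. We set\footnote{At the free points $\fb=0,\frac12$ one has $S=\Fm=1$ and \eqref{eq:K} has no poles. Lemma \ref{lem:bound} is then immediate, and the rest of the proof applies with $\eta_0=\pi/8$.}
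\[
\hat\fb=\tfrac12-\fb\,,\qquad \eta_0=\tfrac{\pi}{2}\min(\fb,\hat\fb)\le\tfrac{\pi}{8}\,,\qquad \eps_0=\tfrac12\eta_0\,.
\]
The denominator of $S$ vanishes only at $-2\ii\pi\fb$ and $-2\ii\pi\hat\fb$ modulo $2\ii\pi$. Hence $S$ is holomorphic and bounded for $|\Im\beta|\le2\eta_0$, and all its derivatives are bounded on $\R$.

The letters $A,B,X,Y,Z$ denote vectors of rapidities, possibly empty. We write $|X|$ for the number of entries, $(X,Y)$ for the concatenation, $\rev X$ for the reversed vector and $X+z$ for the shift of every entry by $z$. With $m>0$ the mass, we put
\begin{align*}
S(X|Y)&=\prod_{x\in X}\prod_{y\in Y}S(x-y)\,, & P(X)&=m\sum_{x\in X}(\cosh x,\sinh x)\,,\\
\br{X}&=1+\sum_{x\in X}\cosh\Re x\,, & [\dd X]&=\frac{\dd^{|X|}X}{|X|!\,(2\pi)^{|X|}}\,.
\end{align*}
The function $\br X^{-1}$ is integrable on $\R^{|X|}$. Comparing energies gives, for real $X$ and $B$,
\begin{equation}\label{eq:energy}
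\br X\le C\,\big(1+\|P(X)-P(B)\|\big)\,\br B\,,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. Constants may depend on the fields and on the numbers of particles, which stay bounded throughout.

The Hilbert space is $\bigoplus_{n\ge0}L^2(\R^n_>)$, with $\R^n_>=\{\beta_1>\dots>\beta_n\}$, and the vacuum is $\vac=(1,0,\dots)$. We identify a function on $\R^n_>$ with its almost everywhere unique extension to $\R^n$ that is \emph{$S$-symmetric}, meaning that for neighbouring entries
\begin{equation}\label{eq:sym}
f(\dots,x,y,\dots)=S(y-x)\,f(\dots,y,x,\dots)\,.
\end{equation}
Let $\cE_n$ be the Fr\'echet space of smooth functions on $\R^n$ for which all the norms
\[
\|f\|_N=\max_{|\nu|\le N}\ \sup_{X\in\R^n}\ \br X^N\,|\partial^\nu f(X)|
\]
are finite. In particular $\cE_0=\mathbb{C}$.

\subsection{The form factors}

As in \cite[Section 2.2]{KS}, the form factors of a field $\op$ are solutions of the bootstrap axioms of the form \cite{BL,BK}
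\begin{equation}\label{eq:K}
\cF(\beta_1,\dots,\beta_n)=\sum_{\bs\ell\in\{0,1\}^n}(-1)^{\ell_1+\dots+\ell_n}\,p_n(\bs\beta|\bs\ell)\prod_{a<b}\Fm(\beta_{ab})\Big(1-\ii\,\frac{\ell_{ab}\sin2\pi\fb}{\sinh\beta_{ab}}\Big)\,.
\end{equation}
Here $\beta_{ab}=\beta_a-\beta_b$, $\ell_{ab}=\ell_a-\ell_b$, and $\Fm$ is the minimal two-particle form factor. The function $p_n$ is entire in $\bs\beta$ and bounded by a constant times a power of $\br{\bs\beta}$. Of the form factor axioms we only use the exchange and boost relations
\begin{align}
\cF(\dots,x,y,\dots)&=S(x-y)\,\cF(\dots,y,x,\dots)\,,\label{eq:exch}\\
\cF(X+\theta)&=\ee^{\theta\mathsf s}\,\cF(X)\,,\label{eq:boost}
\end{align}
where $\mathsf s$ is the spin. Of $\Fm$ we only use the following property, derived in Appendix \ref{app}:
\begin{equation}\label{eq:Fmin}
\Fm(z+\ii\pi)\quad\text{and}\quad\Fm(z)/\sinh z\quad\text{are holomorphic and bounded for }|\Im z|\le2\eta_0\,.
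\end{equation}

\begin{lemma}\label{lem:bound}
Let the entries of $X$ and $B$ lie in the strip $|\Im z|<\eta_0$. Put $\rho=\min\{\Im(\beta-x):x\in X,\ \beta\in B\}$, with $\rho=1$ if $X$ or $B$ is empty. On the set where $\rho>0$, the function $\cF(\rev X+\ii\pi,B)$ is holomorphic and, for some integer $w\ge0$,
\[
\big|\cF(\rev X+\ii\pi,B)\big|\le C\,\rho^{-|X||B|}\,\br{X,B}^{w}\,.
\]
\end{lemma}

\Proof
By \eqref{eq:K}, $\cF$ is the product of $\prod_{a<b}\Fm(\beta_{ab})/\sinh\beta_{ab}$ and an entire function bounded by a constant times a power of $\br{\bs\beta}$. By \eqref{eq:Fmin}, a pair of entries of $X$, or of $B$, contributes a bounded holomorphic factor. A mixed pair contributes $-\Fm(z+\ii\pi)/\sinh z$ with $z=x-\beta$, and $|\sinh z|\ge|\sin\Im z|\ge2\rho/\pi$. \fin

\subsection{The multi-particle kernels}

The kernels $\cM(A;B)$ of $\op$ are defined by $\cM(\emptyset;B)=\cF(B)$ and by the recursion which is Axiom V of \cite{KS}:
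\begin{multline}\label{eq:V}
\cM\big((\alpha,A);B\big)=\ee^{-2\ii\pi\omega}\Big\{\cM\big(A;(\alpha+\ii\pi,B)\big)\\
+2\pi\sum_{B=(B',\beta,B'')}\delta(\alpha-\beta)\,S(B'|\beta)\,\cM\big(A;(B',B'')\big)\Big\}\,.
\end{multline}
The number $\omega$ is the mutual locality index of $\op$, and the sum runs over the entries $\beta$ of $B$.

We read \eqref{eq:V} as in \cite[Sections 2.3 and 3.1]{KS}. Since $\alpha$ is real, an entry of $B$ that was already shifted by $\ii\pi$ produces no Dirac mass, although it does enter $S(B'|\beta)$. The recursion ends with a finite sum of products of Dirac masses, $S$-factors and one form factor. The regularised kernel $\cM_\eps$, $0<\eps\le\eps_0$, is obtained by replacing $\ii\pi$ with $\ii\pi-\ii\eps$ in that form factor.

Let $g$ be a Schwartz function on $\R^{1,1}$ and $\hat g(\bs\xi)=\int g(\bs x)\,\ee^{\ii\bs\xi\cdot\bs x}\dd\bs x$, where $\bs\xi\cdot\bs x=\xi_0x_0-\xi_1x_1$. The $n$-particle component of the smeared field acts on a $q$-particle wave function $f$ as $\op^{(n)}[g]f=\lim_{\eps\to0^+}\op^{(n)}_\eps[g]f$, where
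\begin{equation}\label{eq:field}
\big(\op^{(n)}_\eps[g]f\big)(A)=\int_{\R^q_>}\cM_\eps(A;B)\,\hat g\big(P(A)-P(B)\big)\,f(B)\,\frac{\dd^qB}{(2\pi)^q}\,,\qquad A\in\R^n_>\,.
\end{equation}
Given fields $\op_1,\dots,\op_k$, with form factors $\cF_p$ and indices $\omega_p$, and given $\bs r\in\mathbb{N}^{k-1}$, the \emph{$\bs r$-truncated $k$-point function} is
\begin{equation}\label{eq:W}
W_{\bs r}[g_1,\dots,g_k]=\Big(\vac,\ \op_1[g_1]\,\op_2^{(r_1)}[g_2]\cdots\op_k^{(r_{k-1})}[g_k]\,\vac\Big)\,.
\end{equation}
Only the component $\op_1^{(0)}$ of the first field contributes, so we set $r_0=0$. The existence of \eqref{eq:W} is part of what has to be proved. We write $W^\eps_{\bs r}$ for the same expression with every field regularised by the same $\eps$.

\section{The smeared correlation functions}\label{sec:smeared}

\subsection{The action of one field}\label{sub:action}

A \emph{splitting} $A=X\sqcup Y$ is one of the $2^{|A|}$ ways to distribute the entries of $A$ between two vectors, keeping their order. Its weight is
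\[
\sigma_A(X,Y)=\prod_{\substack{x\in X,\ y\in Y\\ x\text{ precedes }y\text{ in }A}}S(y-x)\,.
\]
We also set
\begin{equation}\label{eq:phi}
\phi(X,B)=\cF(\rev X+\ii\pi-\ii\eps,B)\ \hat g\big(P(X)-P(B)\big)\,.
\end{equation}
In the next formula the field absorbs the particles $B$, creates the particles $X$, and lets the particles $Y$ pass.

\begin{lemma}\label{lem:action}
Let $f\in\cE_q$ be $S$-symmetric. Then
\begin{equation}\label{eq:action}
\big(\op^{(n)}_\eps[g]f\big)(A)=\ee^{-2\ii\pi\omega n}\sum_{A=X\sqcup Y}\sigma_A(X,Y)\int\phi(X,B)\,f(Y,B)\,[\dd B]\,,
\end{equation}
where $|Y|\le q$ and $B$ runs over $\R^{q-|Y|}$. The right-hand side is $S$-symmetric in $A\in\R^n$.
\end{lemma}

\Proof
Fix $A$ and put $u(B)=\hat g(P(A)-P(B))f(B)$, which is $S$-symmetric. The integrals below converge by Lemma \ref{lem:bound}. We claim that, for every decomposition $A=(A',A'')$, the integral \eqref{eq:field} equals
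\[
\ee^{-2\ii\pi\omega|A'|}\sum_{A'=X\sqcup Y}\sigma_{A'}(X,Y)\int_{\R^l_>}\cM_\eps\big(A'';(\rev X+\ii\pi,B)\big)\,u(Y,B)\,\frac{\dd^lB}{(2\pi)^l}\,,\qquad l=q-|Y|\,.
\]
For $A'=\emptyset$ this is the definition. To lengthen $A'$, apply \eqref{eq:V} to the first entry $\alpha$ of $A''$. The first term appends $\alpha$ to $X$, which leaves $\sigma$ unchanged. The term with $B=(B',\beta,B'')$ sets $\beta=\alpha$ and carries the factor
\[
S(\rev X+\ii\pi|\alpha)\,S(B'|\alpha)\,u(Y,B',\alpha,B'')=S(\alpha|X)\,u(Y,\alpha,B',B'')\,,
\]
by crossing and \eqref{eq:sym}. Almost every vector of $\R^{l-1}_>$ has exactly one place where $\alpha$ can be inserted without breaking the order. These $l$ terms therefore add up to one integral over $\R^{l-1}_>$, in which $\alpha$ is appended to $Y$. Since $S(\alpha|X)$ is exactly the resulting change of $\sigma$, the claim follows.

Now take $A'=A$. The kernel is a form factor, and $P(A)-P(Y,B)=P(X)-P(B)$. By \eqref{eq:sym} and \eqref{eq:exch} the integrand is symmetric in $B$, so we may replace $\int_{\R^l_>}$ by $\frac1{l!}\int_{\R^l}$. This gives \eqref{eq:action}.

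Finally, exchange two neighbouring entries of $A$ in one term of \eqref{eq:action}. The factor required by \eqref{eq:sym} comes from $f$ if both entries are in $Y$. It comes from \eqref{eq:exch} if both are in $X$, because $X$ enters $\cF$ reversed. Otherwise $X$ and $Y$ do not change, and it comes from $\sigma$. \fin

\subsection{Removal of the regulator}\label{sub:limit}

\begin{prop}\label{prop:limit}
Let $f\in\cE_q$ be $S$-symmetric. Then $\op^{(n)}_\eps[g]f$ belongs to $\cE_n$ and converges in $\cE_n$ as $\eps\to0^+$. For every $N$ there are $N'$ and a continuous seminorm $|\cdot|$ on the Schwartz space such that
\begin{equation}\label{eq:equi}
\big\|\op^{(n)}_\eps[g]f\big\|_N\le|g|\,\|f\|_{N'}\qquad\text{for all }f,\ g\text{ and }0<\eps\le\eps_0\,.
\end{equation}
Consequently $W_{\bs r}$ is well defined, it is a tempered distribution on $(\R^{1,1})^k$, and $W_{\bs r}=\lim_{\eps\to0^+}W^\eps_{\bs r}$ on products of Schwartz functions.
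\end{prop}

\Proof
All derivatives of $\sigma_A$ are bounded, so it is enough to treat one of the integrals in \eqref{eq:action}. By \eqref{eq:boost}, it equals $\ee^{-\ii\eps\mathsf s}J_\eps[h]$, where
\[
J_\eps[h](X,Y)=\int\cF(\rev X+\ii\pi,B+\ii\eps)\,h(X,Y,B)\,[\dd B]\,,\qquad h=\hat g\big(P(X)-P(B)\big)f(Y,B)\,.
\]
A derivative of $h$ is a sum of products of a derivative of $\hat g$, a derivative of $f$, and a factor bounded by a power of $\br{X,B}$. Hence, by \eqref{eq:energy}, $h\in\cE_{n+|B|}$, and each norm of $h$ is at most a seminorm of $g$ times a norm of $f$.

Fix $N$ and let $M=N+|X||B|$. Lemma \ref{lem:bound} and Cauchy's inequalities on discs of radius $\eps/2$ give, for every $h\in\cE_{n+|B|}$,
\[
\|J_\eps[h]\|_N\le C\,\eps^{-M}\,\|h\|_{N+w+1}\,.
\]
An integration by parts gives $\partial_\eps J_\eps[h]=J_\eps[\Lambda h]$, with $\Lambda=-\ii\sum_{\beta\in B}\partial_\beta$. Thus derivatives in $\eps$ do not worsen the power $\eps^{-M}$. Taylor's formula at $\eps_0$ reads
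\[
J_\eps[h]=\sum_{j=0}^{M}\frac{(\eps-\eps_0)^j}{j!}\,J_{\eps_0}[\Lambda^jh]-\int_\eps^{\eps_0}\frac{(\eps-t)^M}{M!}\,J_t[\Lambda^{M+1}h]\,\dd t\,.
\]
Since $|\eps-t|\le t$ in the integral, we get $\|J_\eps[h]\|_N\le C\|h\|_{N+w+M+2}$ uniformly in $\eps$. This proves \eqref{eq:equi}. The same bound for $\Lambda h$ shows that $\eps\mapsto J_\eps[h]$ is Lipschitz for each norm, so it converges as $\eps\to0^+$.

The limit is $S$-symmetric and also obeys \eqref{eq:equi}. The fields in \eqref{eq:W} can therefore be composed, and $W_{\bs r}$ is a continuous multilinear form, hence a tempered distribution by the kernel theorem. Lastly, write $W^\eps_{\bs r}-W_{\bs r}$ as a telescoping sum in which the fields lose their regulator one at a time, starting from the right. By \eqref{eq:equi}, each of the $k$ terms tends to zero. \fin

\subsection{The integral representation}\label{sub:product}

Let $\bs\ga=(\ga^{(ba)})_{1\le a<b\le k}$ be a family of vectors of lengths $\bs n=(n_{ba})$. One should think of $\ga^{(ba)}$ as the particles created by $\op_b$ and absorbed by $\op_a$. The particles created and absorbed by $\op_p$ are then
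\[
A_p=\big(\ga^{(p1)},\dots,\ga^{(p\,p-1)}\big)\qquad\text{and}\qquad B_p=\big(\ga^{(kp)},\dots,\ga^{(p+1\,p)}\big)\,.
\]
We set $[\dd\bs\ga]=\prod_{a<b}[\dd\ga^{(ba)}]$, $\omega_{ba}=\omega_{a+1}+\dots+\omega_b$, and
\begin{gather}
\mathcal N_{\bs r}=\Big\{\bs n\ :\ \sum_{a\le p<b}n_{ba}=r_p\ \text{ for }p=1,\dots,k-1\Big\}\,,\qquad
\cS_k(\bs\ga)=\prod_{a<b<c<d\le k}S\big(\ga^{(db)}\big|\ga^{(ca)}\big)\,,\\
\Phi_\eps(\bs\ga)=\cS_k(\bs\ga)\prod_{p=1}^k\cF_p\big(\rev{A_p}+\ii\pi-\ii\eps,B_p\big)\,,\qquad
E(\bs\ga,\bs x)=\prod_{a<b}\ee^{\ii P(\ga^{(ba)})\cdot(\bs x_b-\bs x_a)}\,,
\end{gather}
where $\bs x=(\bs x_1,\dots,\bs x_k)$. Finally, $R[G](\bs\ga)=\int G(\bs x)E(\bs\ga,\bs x)\,\dd\bs x$.

\begin{prop}\label{prop:product}
Let $g_1,\dots,g_k$ be Schwartz functions and $G(\bs x)=\prod_pg_p(\bs x_p)$. Then
\begin{equation}\label{eq:smeared}
W^\eps_{\bs r}[g_1,\dots,g_k]=\sum_{\bs n\in\mathcal N_{\bs r}}\ \prod_{a<b}\ee^{-2\ii\pi n_{ba}\omega_{ba}}\int_{\R^{|\bs n|}}\Phi_\eps(\bs\ga)\,R[G](\bs\ga)\,[\dd\bs\ga]\,.
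\end{equation}
\end{prop}

\Proof
Let $\phi_p$ be the function \eqref{eq:phi} for $\op_p$ and $g_p$, and let $T_p$ be the operator \eqref{eq:action} for $\phi_p$ and $n=r_{p-1}$, without its phase. We show by induction on $k$ that, for every $S$-symmetric $f\in\cE_{r_{k-1}}$,
\begin{equation}\label{eq:ind}
T_1\cdots T_{k-1}f=\sum_{\bs n\in\mathcal N_{\bs r}}\int K(\bs\ga)\,f(A_k)\,[\dd\bs\ga]\,,\qquad K(\bs\ga)=\cS_k(\bs\ga)\prod_{p<k}\phi_p(A_p,B_p)\,.
\end{equation}
The entries of $B_p$ are among those of $A_{p+1},\dots,A_k$. So \eqref{eq:energy}, applied for $p=k-1,\dots,1$, gives
\[
\br{\bs\ga}\le C\,\br{A_k}\prod_{p<k}\big(1+\|P(A_p)-P(B_p)\|\big)\,.
\]
Together with Lemma \ref{lem:bound}, this shows that the integrals in \eqref{eq:ind} converge absolutely for every $k$, which justifies the use of Fubini's theorem below.

For $k=1$ both sides of \eqref{eq:ind} are the number $f$. Assume \eqref{eq:ind} for $k$ and substitute $T_kf$ for $f$, where now $f\in\cE_{r_k}$. Write $Z_a=\ga^{(ka)}$, so that $A_k=(Z_1,\dots,Z_{k-1})$. A splitting $A_k=X\sqcup Y$ in \eqref{eq:action} is a choice of splittings $Z_a=X_a\sqcup Y_a$, and
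\begin{equation}\label{eq:sigma}
\sigma_{A_k}(X,Y)=\prod_{a<k}\sigma_{Z_a}(X_a,Y_a)\ \prod_{a<b<k}S(Y_b|X_a)\,.
\end{equation}
The vector $Z_a$ is a block of consecutive arguments of the form factor in $\phi_a$, and the rest of $K$ is symmetric in its entries. Hence \eqref{eq:exch} and unitarity give
\[
K(\dots,Z_a,\dots)\,\sigma_{Z_a}(X_a,Y_a)=K\big(\dots,(Y_a,X_a),\dots\big)\,.
\]
After this substitution, the splittings with given lengths $|X_a|$ differ only by the names of the integration variables. They contribute equally, and their number is absorbed by
\[
\binom{|Z_a|}{|X_a|}\,[\dd Z_a]=[\dd X_a]\,[\dd Y_a]\,.
\]
Now rename $X_a$, $Y_a$ and the variable $B$ of \eqref{eq:action} as $\ga^{(ka)}$, $\ga^{(k+1\,a)}$ and $\ga^{(k+1\,k)}$. In the notation for $k+1$ fields:
\begin{itemize}
\item replacing $Z_a$ by $(Y_a,X_a)$ turns the old $B_a$ into the new one, for $a<k$;
\item $\phi_k(X,B)f(Y,B)$ becomes $\phi_k(A_k,B_k)f(A_{k+1})$;
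\item $\cS_k$ becomes the product of the factors of $\cS_{k+1}$ with $c<k$, and the last product in \eqref{eq:sigma} supplies those with $c=k$;
\item the constraints on $\bs n$ for $p<k$ are preserved, and $|Y|+|B|=r_k$ is the one for $p=k$.
\end{itemize}
This is \eqref{eq:ind} for $k+1$.

To conclude, take $f=T_k\vac=\phi_k(\,\cdot\,,\emptyset)$ in \eqref{eq:ind}. One has $\prod_p\hat g_p\big(P(A_p)-P(B_p)\big)=R[G](\bs\ga)$. The omitted phases give the prefactor of \eqref{eq:smeared}, because $\sum_p\omega_pr_{p-1}=\sum_{a<b}n_{ba}\omega_{ba}$ on $\mathcal N_{\bs r}$. \fin

\section{The correlation functions at space-like separations}\label{sec:main}

\subsection{An auxiliary bound}

The configurations of mutually space-like points with decreasing spatial coordinates form the open set
\[
\cD=\big\{\bs x\in(\R^{1,1})^k\ :\ x_{a;1}-x_{b;1}>|x_{a;0}-x_{b;0}|\ \text{ for all }a<b\big\}\,.
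\]

\begin{lemma}\label{lem:decay}
Let all entries $z$ of $\bs\ga$ satisfy $0\le\Im z\le\eta_0$. For each compact subset of $\cD$ there is $\mu>0$ such that, on this subset,
\begin{equation}\label{eq:E}
|E(\bs\ga,\bs x)|\le\prod_{z\in\bs\ga}\ee^{-\mu\sin(\Im z)\cosh(\Re z)}\le1\,.
\end{equation}
If $G\in C^\infty_c(\cD)$, then $R[G]$ is entire and $|R[G](\bs\ga)|\le C_N\br{\bs\ga}^{-N}$ for every $N$.
\end{lemma}

\Proof
Let $\bs y=\bs x_b-\bs x_a$ with $a<b$, so that $-y_1>|y_0|$. For $z=\theta+\ii t$,
\[
\Im\big(P(z)\cdot\bs y\big)=m\sin t\,(y_0\sinh\theta-y_1\cosh\theta)\ge m\,(-y_1-|y_0|)\sin t\cosh\theta\,,
\]
which gives \eqref{eq:E}. The function $R[G]$ is entire since $G$ has compact support. The operator $L=\sum_aa\,\partial_{x_{a;0}}$ multiplies $E$ by $\ii\lambda$, where
\[
\lambda=m\sum_{a<b}(b-a)\sum_{z\in\ga^{(ba)}}\cosh z\,,\qquad\Re\lambda\ge m\cos\eta_0\,\big(\br{\bs\ga}-1\big)\,.
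\]
Integrating by parts $N$ times yields $|\lambda|^N|R[G]|\le\|L^NG\|_{L^1}$, for every $N\ge0$. \fin

\subsection{The closed representation}

We can now prove Theorem 4.9 of \cite{KS}.

\begin{theorem}\label{thm:main}
Choose numbers $0<\eta^{(ba)}<\eta_0$ such that $\eta^{(cb)}>\eta^{(ba)}$ whenever $a<b<c$. The restriction to $\cD$ of the tempered distribution $W_{\bs r}$ is the smooth function
\begin{multline}\label{eq:main}
\mathcal W_{\bs r}(\bs x)=\sum_{\bs n\in\mathcal N_{\bs r}}\ \prod_{a<b}\Bigg\{\frac{\ee^{-2\ii\pi n_{ba}\omega_{ba}}}{n_{ba}!\,(2\pi)^{n_{ba}}}\int_{(\R+\ii\eta^{(ba)})^{n_{ba}}}\dd^{n_{ba}}\ga^{(ba)}\Bigg\}\ \prod_{a<b}\ee^{\ii P(\ga^{(ba)})\cdot(\bs x_b-\bs x_a)}\\
\times\cS_k(\bs\ga)\prod_{p=1}^k\cF_p\Big(\rev{\ga^{(p\,p-1)}}+\ii\pi,\dots,\rev{\ga^{(p1)}}+\ii\pi,\ \ga^{(kp)},\dots,\ga^{(p+1\,p)}\Big)\,.
\end{multline}
In particular, if $g_1,\dots,g_k$ are smooth and compactly supported, with $\operatorname{supp}g_1\times\dots\times\operatorname{supp}g_k\subset\cD$, then
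\begin{equation}\label{eq:pairing}
\Big(\vac,\ \op_1[g_1]\,\op_2^{(r_1)}[g_2]\cdots\op_k^{(r_{k-1})}[g_k]\,\vac\Big)=\int\mathcal W_{\bs r}(\bs x)\prod_{p=1}^kg_p(\bs x_p)\,\dd\bs x\,.
\end{equation}
\end{theorem}

The heights $\eta_0>\eta^{(k\,k-1)}>\dots>\eta^{(k1)}>\eta^{(k-1\,k-2)}>\dots>\eta^{(21)}>0$ used in \cite{KS} satisfy the hypothesis.

\Proof
Fix $\bs n\in\mathcal N_{\bs r}$. We may assume $\bs n\ne0$, as otherwise there is nothing to integrate. Let $\bs\eta\in\R^{|\bs n|}$ have the entry $\eta^{(ba)}$ at each position of $\ga^{(ba)}$. Suppose that $\Im\bs\ga=t\bs\eta$ with $0\le t\le1$. By the hypothesis on the heights, there is $\delta>0$ such that every entry of $B_p$ lies at least $\eps+t\delta$ above every entry of $A_p-\ii\eps$. By Lemma \ref{lem:bound} and the boundedness of $S$, the function $\Phi_\eps$ is holomorphic near such points, and for some $\kappa\ge0$
\begin{equation}\label{eq:Phi}
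|\Phi_\eps(\bs\ga)|\le C\,(\eps+t\delta)^{-\kappa}\,\br{\bs\ga}^{\kappa}\qquad\text{for }0\le\eps\le\eps_0\,,\quad\eps+t>0\,.
\end{equation}

Let $G=\prod_pg_p$ be as in the statement, and let $\eps>0$. By \eqref{eq:Phi} and Lemma \ref{lem:decay}, $\Phi_\eps R[G]$ decays faster than any power of $\br{\bs\ga}$, uniformly in $t$. In \eqref{eq:smeared}, write $\bs\ga=\bs\ga'+u\bs\eta$ with $\bs\ga'$ real and orthogonal to $\bs\eta$, and move the single variable $u$ from $\R$ to $\R+\ii$ by Cauchy's theorem. On the new contour, \eqref{eq:Phi} is uniform in $\eps$. Dominated convergence gives
\[
\lim_{\eps\to0^+}\int_{\R^{|\bs n|}}\Phi_\eps\,R[G]\,[\dd\bs\ga]=\int_{\R^{|\bs n|}+\ii\bs\eta}\Phi_0\,R[G]\,[\dd\bs\ga]\,.
\]

On this contour, \eqref{eq:E} and \eqref{eq:Phi} show that $\Phi_0E$ and each of its $\bs x$-derivatives are bounded by $C\ee^{-\mu'\br{\bs\ga}}$ for some $\mu'>0$, locally uniformly in $\bs x\in\cD$. Hence \eqref{eq:main} converges absolutely and defines a smooth function, and the $\bs x$-integral in $R[G]$ may be taken outside. Summing over $\bs n$ and using Propositions \ref{prop:limit} and \ref{prop:product}, we obtain \eqref{eq:pairing}. Such products $G$ span a dense subspace of $C^\infty_c(\cD)$, so $W_{\bs r}=\mathcal W_{\bs r}$ on $\cD$. \fin

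\section{Conclusion}

We derived the truncated $k$-point functions of the Sinh-Gordon model from the action \eqref{eq:action} of one field on one wave function. The argument also shows that the particle number components of the smeared fields preserve the $S$-symmetric functions in the spaces $\cE_n$, for arbitrary Schwartz test functions. The explicit form \eqref{eq:K} of the form factors entered only through Lemma \ref{lem:bound}. We have not discussed the alternative representations of \cite[Section 4.3 and Appendix B]{KS}, on which the main theorem does not depend. Nor does the proof address the convergence of the sum over $\bs r$, which is conjectured in \cite{KS}.

\appendix

\section{The two-particle form factor}\label{app}

The function $\Fm$, which \cite{KS} writes in terms of the Barnes function, is the minimal form factor of \cite[Section 4.1]{FMS}, with $B=4\fb$ in the notation used there. It is meromorphic, and that reference gives
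\begin{gather}
\Fm(z+\ii\pi)=\exp\bigg\{-4\int_0^\infty\frac{\sinh(\fb t)\sinh(\hat\fb t)\sinh(t/2)}{t\,\sinh^2t}\,\cos\Big(\frac{tz}{\pi}\Big)\,\dd t\bigg\}\,,\qquad|\Im z|<\pi\,,\label{eq:A1}\\
\Fm(z)\,\Fm(z+\ii\pi)=\frac{\sinh z}{\sinh z+\ii\sin2\pi\fb}\,.\label{eq:A2}
\end{gather}
For $|\Im z|\le2\eta_0\le\pi/4$, the integrand in \eqref{eq:A1} is bounded by $C\ee^{-3t/4}$. Thus $\Fm(z+\ii\pi)$ and its inverse are holomorphic and bounded in that strip. So is $(\sinh z+\ii\sin2\pi\fb)^{-1}$, by the choice of $\eta_0$, and therefore so is $\Fm(z)/\sinh z$, by \eqref{eq:A2}. This proves \eqref{eq:Fmin}.

\end{document}
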